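# Finite Time Inference on the Stability of Vector Autoregressive Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how many observations of one trajectory are needed to locate the spectral radius $\rho(A)$ of a $d$-dimensional vector autoregression. No condition is placed on the norm, eigenvectors or Jordan blocks of the transition matrix $A$, and the innovation covariance is unknown. Separating $\rho(A)\le1-\epsilon$ from $\rho(A)\ge1$ with a small error probability $\delta\le1/d$ takes order $d\log(1/\delta)/\epsilon$ observations, and a single canonical correlation attains this order. Separating $\rho(A)\le1$ from $\rho(A)\ge1+\epsilon$ takes order $\{d+\log(1/\delta)\}/\epsilon$. Inside the unit disc the problem is exponentially hard: separating $\rho(A)\le r_0$ from $\rho(A)\ge r_1$ takes $[\{(1-r_0r_1)/(r_1-r_0)\}^{2d}-1]/(1-r_1^2)$ observations, up to logarithmic factors. The lower bounds already hold for identity covariance and matrices of bounded norm. We also give confidence regions for all roots of a stable model and for the explosive roots of an arbitrary one.

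## 1 Introduction

The vector autoregressive model (Sims, 1980; Lütkepohl, 2005) is a standard description of dynamics in economics, neuroscience and control. In first-order form it reads
$$X_{t+1}=AX_t+\eta_t ,$$
where $X_t\in\mathbb R^d$ is observed and $\eta_t$ is the innovation. The eigenvalues of $A$ are called its roots. The process is stable, has a unit root, or is explosive according as $\rho(A)<1$, $\rho(A)=1$ or $\rho(A)>1$. These regimes call for different methods of estimation and forecasting.

Finite-time theory usually takes the regime as given. Simchowitz et al. (2018) analysed least squares under $\rho(A)\le1$. Zheng and Cheng (2018) treated linear restrictions under $\rho(A)\le1+c/n$, with bounds involving the largest Jordan block of $A$ and the condition number of its Jordan basis. Sharper results are available for stable models (Jedra and Proutiere, 2020; Zhou and Tu, 2026), whereas in explosive models least squares can be inconsistent (Phillips and Magdalinos, 2013; Sarkar and Rakhlin, 2019). We study the prior question of how long a trajectory must be for the regime itself to be learned.

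In the scalar first-order model, the boundary $\rho(A)=1$ can be resolved to order $1/n$ (Dickey and Fuller, 1979; Elliott et al., 1996). With unrestricted short-run dynamics it cannot be resolved at all (Blough, 1992; Faust, 1996). High-dimensional tests have been calibrated under specific unit root hypotheses (Zhang et al., 2018; Bykhovskaya and Gorin, 2022). For general $A$, Xu et al. (2021) combined least squares with an eigenvalue perturbation inequality. Without control of the eigenvectors, however, an error $x$ in $A$ can move the roots by order $x^{1/d}$ (Elsner, 1985), so a root-$n$ bound guarantees resolution $\epsilon$ only when $n$ is of order $\epsilon^{-2d}$. Superpolynomial and exponential lower bounds are indeed known for the poles of input-output systems (Sun et al., 2023; Li et al., 2025) and for weakly excited systems (Tsiamis and Pappas, 2021).

We show that this difficulty disappears at the unit circle. Over all transition matrices, the three regimes can be resolved to order $d/n$, up to a factor $\log d$, and no better. Theorem 5 gives the minimax sample size for every pair of radii up to two. It is sharp up to constants for explosive radii, and at the stability boundary when $\delta\le1/d$. Elsewhere it is sharp up to logarithmic factors. In particular, order $d\log(2d)/\epsilon$ observations show that a model with stability margin $\epsilon$ is stable, but showing that its margin exceeds $\epsilon/2$ can require order $4^d/\epsilon$. To our knowledge, these are the first matching bounds for the problem in general dimension.

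None of our procedures estimates $A$. They use only the column space of the data matrix, so they can be analysed in any coordinates. In suitable coordinates, the sampling error of the autocovariances is controlled by the roots alone.

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $M^{\mathrm T}$ and $M^*$ for the transpose and conjugate transpose. The relation $M\preceq M'$ means that $M'-M$ is positive semidefinite. The coordinate vectors are $e_j$, and $J$ is the $d\times d$ matrix with ones just below the diagonal and zeros elsewhere. The uniform probability measure on $[-\pi,\pi]$ is $\mu$. Positive constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $C_0$ in Assumption 1 and may change from line to line. Throughout, $0<\delta\le1/8$. Proofs are in the supplementary material.

## 2 Roots of vector autoregressive models

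### 2.1 Problem formulation

We observe $X_1,\dots,X_n$ from
$$X_{t+1}=AX_t+Hg_t\quad(t\ge0),\qquad X_t=0\quad(t\le0),\tag{2.1}$$
where $A\in\mathbb R^{d\times d}$ and $H\in\mathbb R^{d\times d'}$ are unknown and $d'$ is arbitrary.

**Assumption 1.** The entries of $g_0,g_1,\dots$ are independent. Each entry $g$ has mean zero, variance one and a density bounded by $C_0$, and $E\exp(g^2/C_0^2)\le2$. Here $C_0\ge2$ is fixed.

**Assumption 2.** The matrix $(H,AH,\dots,A^{d-1}H)$ has rank $d$.

Assumption 1 covers normal innovations. Assumption 2 holds whenever the innovation covariance $HH^{\mathrm T}$ is nonsingular. If it fails, some root has no effect on the data.

**Definition 1.** For $0\le r_0<r_1$, let $N(r_0,r_1)$ be the least $n$ for which some test of $\rho(A)\le r_0$ against $\rho(A)\ge r_1$ has both error probabilities at most $\delta$, uniformly over all models (2.1) satisfying Assumptions 1 and 2.

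Both assumptions are in force from now on. Let $P_k$ be the orthogonal projection of $\mathbb C^n$ onto the column space of $(X_{1-k},\dots,X_{n-k})^{\mathrm T}$. Then $P=P_0$ is the hat matrix of $X=(X_1,\dots,X_n)^{\mathrm T}$. An invertible linear transformation of $X_t$ changes neither the $P_k$ nor the roots $\lambda_1,\dots,\lambda_d$, which are listed with multiplicity.

For $|z|<1$ let $p_z(\theta)=(1-|z|^2)/|e^{i\theta}-z|^2$ be the Poisson kernel. For stable $A$ define
$$\phi_A(\theta)=\sum_{j=1}^dp_{\lambda_j}(\theta),\qquad \Phi(A)=\max_\theta\phi_A(\theta),\qquad B_A(z)=\prod_{j=1}^d\frac{z-\lambda_j}{1-\bar\lambda_jz}.$$
The Blaschke product $B_A$ satisfies $B_A(e^{i\theta})=\exp(i\int_0^\theta\phi_A)$, and
$$d\le\Phi(A)\le\frac{2d}{1-\rho(A)}.\tag{2.2}$$

### 2.2 Representative examples

**Example 1** (VAR($p$) model). A $d_0$-dimensional autoregression of order $p$ with nonsingular innovation covariance has a companion form (2.1) with $d=d_0p$. Assumption 2 holds, although $HH^{\mathrm T}$ is singular for $p>1$.

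**Example 2** (Jordan block). Let $A=(1-\epsilon)I+J$. Adding $\epsilon^d$ to its top right entry creates a unit root, so a norm bound on the estimation error must be exponentially small to imply stability. Yet $\Phi(A)=d(2-\epsilon)/\epsilon$, the same value as for $(1-\epsilon)I$.

### 2.3 General bounds for sample autocovariances

If $A$ is stable, then $\Gamma=\sum_{t\ge0}A^tHH^{\mathrm T}(A^{\mathrm T})^t$ is positive definite, and we may choose coordinates in which $\Gamma=I$. In the next two lemmas $\Gamma=I$, and $\ell\ge\Phi(A)$ is an integer.

**Lemma 1.**

(i) The spectral density $f(\theta)=(e^{i\theta}I-A)^{-1}HH^{\mathrm T}\{(e^{i\theta}I-A)^{-1}\}^*$ has trace $\phi_A(\theta)$.

(ii) For $t\ge1$, $\|A^t\|\le\min(1,2\ell/t)$.

(iii) For complex $a_1,\dots,a_n$, $\|\sum_ta_tA^t\|_F^2\le\ell\sum_t|a_t|^2$.

**Lemma 2.** Let $0\le k\le n/2$ and $n\ge8\ell\log(d/\delta)$. Write $t\oplus k$ for $t+k$ reduced modulo $n$ to $\{1,\dots,n\}$. With probability at least $1-\delta$,
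$$\Big\|\frac1n\sum_{t=1}^nX_{t\oplus k}X_t^{\mathrm T}-A^k\Big\|\le C\Big\{\frac{\ell\log(d/\delta)}n\Big\}^{1/2}.$$

**Remark 1.** The function $\phi_A$ also appears in variance formulae for scalar transfer function estimates (Ninness et al., 1999). Bounding matrix powers through an annihilating Blaschke product, as in Lemma 1(ii), is an established method; see Pták and Young (1980) and Szehr et al. (2015).

## 3 Analysis of upper bounds

### 3.1 Testing stability

The largest sample canonical correlation between $X_t$ and $X_{t-k}$, computed without centring, is $\hat c_k=\|P_kP_0\|$.

**Theorem 1.** There are constants $c_1\in(0,1]$ and $C_1$ such that the following hold for every integer $\ell\ge1$ and every $n\ge C_1\ell\log(d/\delta)$.

(i) If $A$ is stable and $\Phi(A)\le\ell$, then $\hat c_{16\ell}\le1/2$ with probability at least $1-\delta$.

(ii) If $\rho(A)\ge1-c_1/\ell$, then $\hat c_{16\ell}>1/2$ with probability at least $1-\delta$.

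By (2.2), the choice $\ell=\lceil2d/\epsilon\rceil$ separates $\rho(A)\le1-\epsilon$ from $\rho(A)\ge1$. Part (ii) allows unit roots at any frequency, integration of any order, and explosive roots.

**Remark 2.** Canonical analysis of persistence goes back to Box and Tiao (1977), and Chang et al. (2022) test for a scalar unit root using autocovariances. The new feature here is the sample size. The process can remain strongly dependent over a time of order $\ell$, so the data may contain only about $\log(d/\delta)$ nearly independent stretches. That is enough to control all $d$ directions.

### 3.2 Locating stable roots

The $k$th diagonal of the hat matrix sums to an estimate of $\operatorname{tr}A^k$. Given an integer $\ell\ge1$, put $s=1-1/(2\ell)$ and
$$\hat\phi(\theta)=\sum_{t,u=1}^nP_{tu}\,s^{|t-u|}e^{i(t-u)\theta},\qquad \hat B(z)=\int\exp\Big(i\int_0^\theta\hat\phi\Big)\,p_z(\theta)\,d\mu(\theta).$$

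**Theorem 2.** There are constants $C_2,C_3$ with the following property. Suppose that $A$ is stable, $\Phi(A)\le\ell$, and
$$\gamma=C_2\{\ell\log(n/\delta)/n\}^{1/2}\le1 .$$
Let $\kappa(x)=C_3\,x\log(2+1/x)$. With probability at least $1-\delta$, we have $\max_\theta|\hat\phi(\theta)-\phi_{sA}(\theta)|\le\gamma\ell$ and
$$\big|\,|\hat B(z)|-|B_{sA}(z)|\,\big|\le\kappa\{\gamma\ell(1-|z|)\}\qquad\text{for all }|z|<1 .$$

**Remark 3.** The zeros of $B_{sA}(sz)$ are exactly the roots of $A$. Hence the set of $|z|\le1$ with $|\hat B(sz)|\le\kappa\{\gamma\ell(1-s|z|)\}$ is a confidence region for the whole spectrum. On the event in Theorem 2, it is contained in the set where $|B_{sA}(sz)|$ is at most twice that threshold. The eigenvectors play no role in this bound.

### 3.3 Locating explosive roots

For $|z|>1$, regress $u_z=(z,z^2,\dots,z^n)^{\mathrm T}$ on the data, and let $D(z)=\|u_z-Pu_z\|/\|u_z\|$. This is a form of the subspace criterion of Schmidt (1986).

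**Theorem 3.** There is a constant $C_4$ with the following property. Let $A$ be arbitrary, $0<\epsilon\le1$ and $n\ge1/\epsilon$. Put
$$n_0=C_4\{d+\log(n\epsilon/\delta)\}/\epsilon,\qquad \hat\Lambda=\{z:|z|\ge1+\epsilon,\ D(z)\le|z|^{n_0-n}\}.$$
With probability at least $1-\delta$, the set $\hat\Lambda$ contains every root of modulus at least $1+\epsilon$, and every $z\in\hat\Lambda$ satisfies
$$\prod_{j=1}^d\frac{|z-\lambda_j|}{|z-\lambda_j|+|z|-1}\le|z|^{2n_0-n}.\tag{3.1}$$

Thus, once $n\ge2n_0+d/\epsilon$, each $z\in\hat\Lambda$ is within $2(|z|-1)|z|^{-(n-2n_0)/d}$ of a root. Matrices such as $2I$ with $d\ge2$, for which least squares is inconsistent, are included.

## 4 Analysis of lower bounds

For the lower bounds we take $H=I$ and normal innovations. Say that $n$ observations *separate* $A_0$ from $A_1$ if some test between these two models has both error probabilities at most $\delta$.

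**Theorem 4.** (i) Let $\lambda_1,\dots,\lambda_d\in(-1,1)$. Let $z$ be real and different from every $\lambda_j$, with $0<|z|\le1$. Put
$$K=\sum_{i=1}^d\frac{1-\lambda_i^2}{(z-\lambda_i)^2}\prod_{j<i}\Big(\frac{1-\lambda_jz}{z-\lambda_j}\Big)^2 .\tag{4.1}$$
There are matrices $A_0$ with roots $\lambda_1,\dots,\lambda_d$ and $A_1$ with a root at $z$, both of norm at most $5+3K^{-1/2}$, whose separation requires
$$n\ge(3/2)K\log\{1/(4\delta)\}.$$
If all $\lambda_j$ equal $r_0\ge0$ and $z=r_1>r_0$, then $\rho(A_1)=r_1$.

(ii) Let $0\le r_0<r_1$ with $1<r_1\le2$, and put $\Delta=r_1-\min(r_0,1)$. There are matrices with spectral radii $r_0$ and $r_1$, and norms at most $7$, whose separation requires
$$n\ge\frac d{5\Delta}\log\frac{2\Delta}{r_1-r_0}.$$
If $r_0\ge1$, another such pair requires $n\ge\log\{1/(4\delta)\}/(r_1^2-1)$.

For $|z|<1$ the sum (4.1) telescopes to $\{B_{A_0}(z)^{-2}-1\}/(1-z^2)$. At $z=1$ and $z=-1$ it equals $\phi_{A_0}(0)$ and $\phi_{A_0}(\pi)$, one of which is at least $\Phi(A_0)/2$. The factor $\Phi(A)$ in Theorem 1 is therefore necessary for every real spectrum.

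Combining Theorems 1–4 gives the main result.

**Theorem 5.** (i) If $0\le r_0<1$, then
$$\frac{d\log(1/\delta)}{1-r_0}\lesssim N(r_0,1)\lesssim\frac{d\log(d/\delta)}{1-r_0}.$$

(ii) If $0\le r_0<r_1<1$, put $\beta=(1-r_0r_1)/(r_1-r_0)$ and $K=(\beta^{2d}-1)/(1-r_1^2)$. Then
$$K\log(1/\delta)\lesssim N(r_0,r_1)\lesssim K\log^5(2K)\log(K/\delta).$$

(iii) If $1\le r_0<r_1\le2$, then
$$N(r_0,r_1)\asymp\frac1{r_1-1}\Big\{d\log\frac{2(r_1-1)}{r_1-r_0}+\log\frac1\delta\Big\}.$$

(iv) If $0\le r_0<1<r_1\le2$, then
$$\frac d{r_1-r_0}\lesssim N(r_0,r_1)\lesssim\frac{d\log(d/\delta)}{r_1-r_0}.$$

All lower bounds remain valid if the innovations are known to be standard normal and $\|A\|\le8$.

**Remark 4.** Take $r_0=1-\epsilon$ and $r_1=1-a\epsilon/d$ with $0<a\le d/2$. Then $a\le d\log\beta\le4a$. Up to logarithmic factors, the sample size stays of order $d/\epsilon$ while $a\le1$, and it grows exponentially in $a$ thereafter. At $r_1=1-\epsilon/2$ we have $K\ge(4^d-1)/\epsilon$.

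**Remark 5.** For fixed $d$, $\delta$ and $r_0$, the smallest gap $r_1-r_0$ that $n$ observations can resolve behaves as follows when $n\to\infty$.

| Range of $r_0$ | Smallest resolvable gap |
|---|---|
| $[0,1)$ | $n^{-1/(2d)}$, up to logarithmic factors |
| $\{1\}$ | of order $d/n$ |
| $(1,2)$ | $r_0^{-n/d+o(n)}$ |

The first two rows follow from Theorem 5. The exact exponent in the last follows from (S7) below and from (S6) with $h$ arbitrarily small.

**Remark 6.** Each lower bound uses only two matrices, so it applies to every linearly restricted model containing the line through them. In the framework of Zheng and Cheng (2018), a model with one free parameter can therefore be as hard as the unrestricted one, up to the logarithmic factors above.

## 5 Discussion

Two gaps remain in Theorem 5. For fixed $\delta$, the bounds in (i) and (iv) differ by a factor $\log d$, and we do not know the correct logarithmic factor. The power of the logarithm in (ii) is unlikely to be optimal. The constants have not been optimized, and practical use would require calibration.

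A natural next problem is to count the unit roots, that is, to find the minimax sample size for the cointegration rank in the same generality. Deterministic trends and partial observation are also not treated here.

## References

Blough, S. R. (1992). The relationship between power and level for generic unit root tests in finite samples. *Journal of Applied Econometrics*, 7:295–308.

Box, G. E. P. and Tiao, G. C. (1977). A canonical analysis of multiple time series. *Biometrika*, 64:355–365.

Bykhovskaya, A. and Gorin, V. (2022). Cointegration in large VARs. *The Annals of Statistics*, 50:1593–1617.

Chang, J., Cheng, G. and Yao, Q. (2022). Testing for unit roots based on sample autocovariances. *Biometrika*, 109:543–550.

DeVore, R. A. and Lorentz, G. G. (1993). *Constructive Approximation*. Springer.

Dickey, D. A. and Fuller, W. A. (1979). Distribution of the estimators for autoregressive time series with a unit root. *Journal of the American Statistical Association*, 74:427–431.

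Elliott, G., Rothenberg, T. J. and Stock, J. H. (1996). Efficient tests for an autoregressive unit root. *Econometrica*, 64:813–836.

Elsner, L. (1985). An optimal bound for the spectral variation of two matrices. *Linear Algebra and its Applications*, 71:77–80.

Jedra, Y. and Proutiere, A. (2020). Finite-time identification of stable linear systems: Optimality of the least-squares estimator. arXiv:2003.07937.

Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces*. Springer.

Li, J., Lu, Y., Mo, Y. and Chen, J. (2025). Identification with orthogonal basis functions: Convergence speed, asymptotic bias, and rate-optimal pole selection. arXiv:2512.21096.

Lütkepohl, H. (2005). *New Introduction to Multiple Time Series Analysis*. Springer.

Ninness, B., Hjalmarsson, H. and Gustafsson, F. (1999). The fundamental role of general orthonormal bases in system identification. *IEEE Transactions on Automatic Control*, 44:1384–1406.

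Phillips, P. C. B. and Magdalinos, T. (2013). Inconsistent VAR regression with common explosive roots. *Econometric Theory*, 29:808–837.

Pták, V. and Young, N. J. (1980). Functions of operators and the spectral radius. *Linear Algebra and its Applications*, 29:357–392.

Rudelson, M. and Vershynin, R. (2015). Small ball probabilities for linear images of high-dimensional distributions. *International Mathematics Research Notices*, 2015:9594–9617.

Sarkar, T. and Rakhlin, A. (2019). Near optimal finite time identification of arbitrary linear dynamical systems. *Proceedings of Machine Learning Research*, 97:5610–5618.

Schmidt, R. O. (1986). Multiple emitter location and signal parameter estimation. *IEEE Transactions on Antennas and Propagation*, 34:276–280.

Simchowitz, M., Mania, H., Tu, S., Jordan, M. and Recht, B. (2018). Learning without mixing: Towards a sharp analysis of linear system identification. *Proceedings of Machine Learning Research*, 75:439–473.

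Sims, C. A. (1980). Macroeconomics and reality. *Econometrica*, 48:1–48.

Sun, S., Li, J. and Mo, Y. (2023). Finite sample performance analysis of MIMO systems identification. arXiv:2310.11790.

Szehr, O., Reeb, D. and Wolf, M. M. (2015). Spectral convergence bounds for classical and quantum Markov processes. *Communications in Mathematical Physics*, 333:565–595.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Foundations of Computational Mathematics*, 12:389–434.

Tsiamis, A. and Pappas, G. J. (2021). Linear systems can be hard to learn. arXiv:2104.01120.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.

Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge University Press.

von Neumann, J. (1951). Eine Spektraltheorie für allgemeine Operatoren eines unitären Raumes. *Mathematische Nachrichten*, 4:258–281.

Xu, L., Guo, B. and Ferrari-Trecate, G. (2021). Finite-sample-based spectral radius estimation and stabilizability test for networked control systems. arXiv:2103.02553.

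Zhang, B., Pan, G. and Gao, J. (2018). CLT for largest eigenvalues and unit root testing for high-dimensional nonstationary time series. *The Annals of Statistics*, 46:2186–2215.

Zheng, Y. and Cheng, G. (2018). Finite time analysis of vector autoregressive models under linear restrictions. arXiv:1811.10197.

Zhou, Y. and Tu, S. (2026). CLT-optimal parameter error bounds for linear system identification. arXiv:2604.21270.

---

# Supplementary Material

Section S1 proves Lemmas 1 and 2, and §§S2–S6 prove Theorems 1–5 in order. We use the following known facts, in which $g$ is any finite vector of distinct scalar innovations.

**(F1)** For a fixed real or complex matrix $M$, we have $|\,\|Mg\|-\|M\|_F|\le C\|M\|u^{1/2}$ with probability at least $1-2e^{-u}$ (Vershynin, 2018, Theorem 6.3.2).

**(F2)** The orthogonal projection of $g$ onto a fixed $k$-dimensional subspace has density at most $C^k$ (Rudelson and Vershynin, 2015, Theorem 1.1). Taking a real or imaginary part gives $\mathrm{pr}(|x+a^{\mathrm T}g|\le\tau\|a\|)\le C\tau$ for complex $x$ and $a\ne0$.

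**(F3)** For a fixed Hermitian $M$ and a random Hermitian $Y$, $E\operatorname{tr}e^{M+Y}\le\operatorname{tr}\exp(M+\log Ee^Y)$. A $d_1\times d_2$ matrix $T$ with centred jointly normal entries satisfies $\mathrm{pr}(\|T\|\ge x)\le(d_1+d_2)e^{-x^2/(2\sigma^2)}$, where $\sigma^2=\max(\|ETT^{\mathrm T}\|,\|ET^{\mathrm T}T\|)$ (Tropp, 2012, Corollary 3.3 and Theorem 1.5).

**(F4)** A continuously differentiable $2\pi$-periodic function $\psi$ is within $\pi\max|\psi'|/(2t)$ of a trigonometric polynomial of degree less than $t$ (Favard's theorem; DeVore and Lorentz, 1993, Ch. 7). The approximation is given by a real linear operator, so $\psi$ may be complex.

**(F5)** If $\|A\|\le1$ and $\psi$ is analytic near the closed unit disc, then $\|\psi(A)\|\le\max_{|z|=1}|\psi(z)|$ (von Neumann, 1951).

**(F6)** If a test between two laws has both error probabilities at most $\delta$, their Kullback–Leibler divergence is at least $\log\{1/(4\delta)\}$ (Tsybakov, 2009, Lemma 2.6).

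## S1 Proofs of Lemmas 1 and 2

### S1.1 Proof of Lemma 1

Let $\tilde X_t=X_t+A^t\tilde X_0$, where $\tilde X_0$ is standard normal and independent of the innovations. Since $\Gamma=I$, this process is weakly stationary. Its autocovariances are $R_k=A^k$ and $R_{-k}=R_k^{\mathrm T}$ for $k\ge0$, and $f(\theta)=\sum_kR_ke^{-ik\theta}$. Taking traces and summing the geometric series in each $\lambda_j$ gives (i).

Part (iii) follows from
$$E\Big\|\sum_ta_tX_t\Big\|^2+\Big\|\sum_ta_tA^t\Big\|_F^2=E\Big\|\sum_ta_t\tilde X_t\Big\|^2=\int\Big|\sum_ta_te^{it\theta}\Big|^2\phi_A(\theta)\,d\mu(\theta).\tag{S1}$$

For (ii), the identity $AA^{\mathrm T}+HH^{\mathrm T}=I$ gives $\|A\|\le1$. The derivative of $B_A(e^{i\theta})$ has modulus $\phi_A(\theta)\le\ell$. By (F4), there is a trigonometric polynomial $q$ of degree less than $t$ with $|B_A-q|\le2\ell/t$ on the circle. There $z^t\bar q$ agrees with an algebraic polynomial $\tilde q$, and $|z^t-B_A\tilde q|=|B_A-q|$. The Cayley–Hamilton theorem gives $B_A(A)=0$. Applying (F5) to $z^t-B_A\tilde q$ proves (ii). ∎

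### S1.2 Proof of Lemma 2

In Steps 1 and 2 the innovations are normal, and $u\ge1$ is arbitrary.

*Step 1: a periodic process.* By Lemma 1(ii), $\|A^n\|\le1/4$. Put $w=(I-A^n)^{-1}X_n$ and $Z_t=X_t+A^tw$. Then $Z_n=Z_0$ and $Z_{t+1}=AZ_t+Hg_t$.

Let $\theta_j=2\pi j/n$ and $\xi_j=n^{-1/2}\sum_{t=0}^{n-1}Z_te^{-it\theta_j}$. Then $\xi_j$ is $(e^{i\theta_j}I-A)^{-1}H$ times the corresponding Fourier coefficient of $(g_t)$. Hence $E\xi_j\xi_j^*=f_j:=f(\theta_j)$, and the $\xi_j$ are independent within each of the ranges $0\le j\le n/2$ and $n/2<j<n$. Moreover,
$$\sum_{t=1}^nZ_{t\oplus k}Z_t^{\mathrm T}=\sum_je^{ik\theta_j}\xi_j\xi_j^*,\qquad \frac1n\sum_je^{ik\theta_j}f_j=\sum_{l\in\mathbb Z}R_{k+ln}.$$
The last sum differs from $A^k$ by at most $2\sum_{l\ge1}(4\ell/n)^l\le16\ell/n$. In particular, $\sum_jf_j\preceq3nI$.

A centred normal vector $\xi$ satisfies $E\|\xi\|^{2q}\le2^qq!\,(E\|\xi\|^2)^q$. By Hölder's inequality and Lemma 1(i),
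$$v^*E(\xi_j\xi_j^*)^qv=E\big(\|\xi_j\|^{2q-2}|v^*\xi_j|^2\big)\le2^qq!\,\ell^{q-1}v^*f_jv .$$
For real $|a_j|\le a\le1/(4\ell)$, summing the exponential series gives
$$\log E\exp(a_j\xi_j\xi_j^*)\preceq a_jf_j+8a^2\ell f_j .$$
Iterating (F3) over either range of $j$, we obtain
$$E\operatorname{tr}\exp\Big\{\sum_ja_j(\xi_j\xi_j^*-f_j)\Big\}\le d\exp(24a^2\ell n).$$
Take $a_j=\pm a\cos k\theta_j$ and $a_j=\pm a\sin k\theta_j$, apply Markov's inequality and optimize over $a$. With probability at least $1-Cde^{-u}$,
$$\Big\|\sum_tZ_{t\oplus k}Z_t^{\mathrm T}-nA^k\Big\|\le C\{(n\ell u)^{1/2}+\ell u\}.\tag{S2}$$

*Step 2: removing the transient.* Let $T=(Aw,\dots,A^nw)$. Since $\operatorname{var}(w)\preceq2I$, Lemma 1(ii) gives $\|ETT^{\mathrm T}\|\le2\sum_t\|A^t\|^2\le C\ell$. Lemma 1(iii) gives $\|ET^{\mathrm T}T\|\le2\ell$.

By the Cayley–Hamilton theorem, the rows of $T$ lie in a fixed subspace of dimension at most $d$. So (F3) gives $\|T\|^2\le C\ell u$ with probability at least $1-2de^{-u}$. By (S2) with $k=0$, the matrix $Z=(Z_1,\dots,Z_n)$ has $\|Z\|^2\le C(n+\ell u)$. Replacing $Z_t$ by $X_t$ changes the left side of (S2) by at most $2\|T\|\|Z\|+\|T\|^2$. Thus (S2) also holds for $X_t$.

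Put $p=\log(d/\delta)$. Integrating the tail bound shows that the error in Lemma 2 has $L^p$ norm at most $C(\ell p/n)^{1/2}$.

*Step 3: general innovations.* The mean of $\sum_tX_{t\oplus k}X_t^{\mathrm T}$ does not depend on the innovation law. Its centred version has the form
$$Q(g)=\sum_{i,j}(g_ig_j-Eg_ig_j)M_{ij},$$
where the $g_i$ now denote the scalar innovations. We claim that $\|Q(g)\|_{L^p}\lesssim\|Q(\tilde g)\|_{L^p}$ for standard normal $\tilde g$.

We use a standard contraction argument (Ledoux and Talagrand, 1991, Lemma 4.6). Suppose that $Y,Y'$ are symmetric and $\mathrm{pr}(|Y|>x)\le a\,\mathrm{pr}(|Y'|>x)$ for all $x>0$, where $a\ge1$. Then $E\Psi(Y)\le E\Psi(aY')$ for every convex $\Psi$. To see this, multiply $Y$ by an independent Bernoulli$(1/a)$ variable and use Jensen's inequality.

After symmetrization, it follows that in upper bounds for convex functions we may replace $g_i$ by $C\tilde g_i$. Likewise we may replace $g_i^2-1$ by $C(\tilde g_i^2-\tilde g_i'^2)$, where $\tilde g'$ is an independent copy of $\tilde g$.

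The off-diagonal part of $Q$ is affine in each $g_i$, and the diagonal part is linear in the $g_i^2-1$. Replacing one variable at a time bounds each part in $L^p$ by a constant times its normal counterpart. The diagonal part of $Q(\tilde g)$ is its conditional expectation given all $|\tilde g_i|$, so both counterparts are at most $2\|Q(\tilde g)\|_{L^p}$. This proves the claim.

The $L^p$ bound of Step 2 therefore holds in general. Since $e^{-p}\le\delta$, Markov's inequality completes the proof. ∎

## S2 Proof of Theorem 1

Put $k=16\ell$.

(i) Choose coordinates with $\Gamma=I$, and let $S_t=\sum_{u\le t}X_uX_u^{\mathrm T}$. Fix $\alpha=1/100$. If $C_1$ is large, then $k\le\alpha n$, and three applications of Lemma 2 show that, with probability at least $1-\delta$, each of
$$S_n-nI,\qquad S_{n-k}-(n-k)I,\qquad \sum_{t=1}^nX_{t\oplus k}X_t^{\mathrm T}-nA^k$$
has norm at most $\alpha n$. The terms with $t>n-k$ in the last sum contribute at most $\|S_n\|^{1/2}\|S_n-S_{n-k}\|^{1/2}\le(6\alpha)^{1/2}n$. As $\|A^k\|\le1/8$,
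$$\hat c_k=\Big\|S_n^{-1/2}\sum_{t=1}^{n-k}X_{t+k}X_t^{\mathrm T}\,S_{n-k}^{-1/2}\Big\|\le\frac{1/8+\alpha+(6\alpha)^{1/2}}{1-2\alpha}<\frac12 .$$

(ii) Choose $v$ with $v^*A=\lambda v^*$ and $|\lambda|=\rho(A)$. By Assumption 2 we may normalize $\|v^*H\|=1$. Put $y_t=v^*X_t$ and $\nu_t=\sum_{j<t}|\lambda|^{2j}$. The residuals
$$r_t=y_t-\lambda^ky_{t-k}=\sum_{j<\min(k,t)}\lambda^jv^*Hg_{t-1-j}\qquad(1\le t\le n)$$
form a vector $r=Mg$ with $\|M\|_F^2\le n\nu_k$ and $\|M\|^2\le k\nu_k$. By (F1), $\|r\|^2\le4n\nu_k$ with probability at least $1-2e^{-cn/k}$.

To bound $\|y\|$ below, we use the block small-ball argument of Simchowitz et al. (2018). Let $b=ak$ for an integer $a$ to be chosen, and split time into blocks of length $2b$. Condition on the past at the start of a block. By (F2), each $y_t$ in its second half satisfies $|y_t|^2\ge c\nu_b$ with probability at least $3/4$. Hence, with conditional probability at least $1/2$, at least $b/2$ of them do.

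The number of such blocks stochastically dominates a binomial variable with success probability $1/2$. Therefore $\|y\|^2\ge c'n\nu_b$ with probability at least $1-e^{-c'n/b}$, where $c'$ does not depend on $a$.

Fix $a\ge16/c'$ and $c_1=1/(64a)$. Then $|\lambda|\ge1-1/(4b)$, so
$$\nu_b=\nu_k\sum_{j<a}|\lambda|^{2jk}\ge a\nu_k/2 .$$
For large $C_1$ we obtain $\|r\|^2\le\|y\|^2/2$ with probability at least $1-\delta$. Since $y$ is in the range of $P_0$ and $y-r$ is in the range of $P_k$, this gives $\hat c_k^2\ge1/2$. ∎

## S3 Proof of Theorem 2

Choose coordinates with $\Gamma=I$. The Toeplitz matrix $T_\theta=(s^{|t-u|}e^{i(t-u)\theta})$ has a translate of $p_s$ as its symbol, so $0\preceq T_\theta\preceq4\ell I$. Also $\hat\phi(\theta)=\operatorname{tr}(PT_\theta)$. Define
$$\tilde\phi(\theta)=n^{-1}\operatorname{tr}(X^{\mathrm T}T_\theta X),\qquad \gamma_0=\{\ell\log(n/\delta)/n\}^{1/2}.$$
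For large $C_2$ we have $d\le\ell\le n$. Lemma 2 then shows that, with probability at least $1-\delta/2$, $X$ has rank $d$ and
$$|\hat\phi(\theta)-\tilde\phi(\theta)|\le C\gamma_0\,\tilde\phi(\theta)\quad\text{for all }\theta.\tag{S3}$$

*Bias.* The function $\tilde\phi$ is the convolution of $p_s$ with the periodogram $n^{-1}\|\sum_tX_te^{-it\theta}\|^2$. By (S1), the mean of the periodogram is
$$\phi_A*\mathcal F_n(\theta)-n^{-1}\Big\|\sum_{t=1}^nA^te^{-it\theta}\Big\|_F^2,$$
where $\mathcal F_n$ is the Fejér kernel. In particular, $E\tilde\phi\le\ell$.

Split the last sum into blocks of length $4\ell$. By Lemma 1(ii) and (iii), its Frobenius norm is at most $\sum_{j\ge0}2^{-j}\,2\ell=4\ell$.

Next, $\phi_A*p_s=\phi_{sA}$ takes values in $[0,\ell]$ and has Lipschitz constant at most $\ell\int|p_s'|\,d\mu\le2\ell^2$. Its increment over a distance $x$ is therefore at most $\ell(2\ell|x|)^{1/2}$. Since $\int|x|^{1/2}\mathcal F_n\,d\mu\le Cn^{-1/2}$,
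$$\max_\theta|E\tilde\phi-\phi_{sA}|\le C\ell(\ell/n)^{1/2}+16\ell^2/n\le C\gamma_0\ell .$$

*Fluctuation.* By Lemma 1(i), the linear map from the innovations to $X$ has norm at most $\ell^{1/2}$. Thus $n\tilde\phi(\theta)=\|Mg\|^2$ with $\|M\|\le2\ell$ and $\|M\|_F^2\le n\ell$. By (F1) and a union bound, $|\tilde\phi-E\tilde\phi|\le C\gamma_0\ell$ at $8n$ equally spaced points, with probability at least $1-\delta/2$.

This difference is a trigonometric polynomial of degree less than $n$. By Bernstein's inequality for its derivative, its maximum is at most twice its maximum over those points. Together with (S3), this proves the first assertion.

*The Blaschke product.* Let $\chi(\theta)=\int_0^\theta(\hat\phi-\phi_{sA})$. It has Lipschitz constant at most $\gamma\ell$. It is periodic, because $\hat\phi$ and $\phi_{sA}$ both have mean $d$.

Now $\hat B$ is the Poisson integral of $B_{sA}e^{i\chi}$, and $B_{sA}$ is the Poisson integral of its own boundary values. For $z=re^{i\theta}$, it follows that
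$$|\hat B(z)-e^{i\chi(\theta)}B_{sA}(z)|\le\int\min(2,\gamma\ell|x|)\,p_r(x)\,d\mu(x)\le C\int_0^\infty\frac{\min\{2,\gamma\ell(1-r)u\}}{1+u^2}\,du .$$
Here we used $p_r(x)\le C(1-r)/\{(1-r)^2+x^2\}$ for $|x|\le\pi$. The right side is at most $\kappa\{\gamma\ell(1-r)\}$ for large $C_3$. ∎

## S4 Proof of Theorem 3

### S4.1 An auxiliary lemma

Put $a_j=\max(1,|\lambda_j|)$ and
$$F(\zeta)=\prod_{j=1}^d\frac{1-\lambda_j\zeta}{a_j(1+\epsilon-\lambda_j\zeta/a_j^2)} .$$
On the unit circle, $|1-\lambda_j\zeta|=a_j|1-\lambda_j\zeta/a_j^2|$, and $1-\lambda_j\zeta/a_j^2$ has nonnegative real part. Hence $F$ is analytic on the closed unit disc with $|F|\le1$ there. Its Taylor coefficients are real.

For a sequence $x=(x_t)_{t\le n}$ write $\|x\|_m^2=\sum_{t\le m}|x_t|^2$. With $L$ the lag operator, the causal filter $F(L)$ is a contraction in every $\|\cdot\|_m$. Let $\mathcal X$ be the space of sequences $(v^{\mathrm T}X_t)_{t\le n}$ with $v\in\mathbb C^d$.

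**Lemma S1.** Let $m=\lceil8d/\epsilon\rceil\le n$ and $M_0=C^d(n\epsilon)^{1/2}\delta^{-2}$, with $C$ sufficiently large. With probability at least $1-\delta/2$,
$$\|F(L)x\|_n\le M_0\|F(L)x\|_m\quad\text{for all }x\in\mathcal X .$$

*Proof.* The process $W_t=F(L)X_t$ is real, so it suffices to consider real $v$. We have $v^{\mathrm T}W_t=\psi_v(L)g_{t-1}$, with $g_t=0$ for $t<0$, where
$$\psi_v(\zeta)=F(\zeta)\,v^{\mathrm T}(I-\zeta A)^{-1}H=\frac{q_v(\zeta)}{\prod_j(1-b_j\zeta)} .$$
Here $q_v$ is a row of polynomials of degree less than $d$, and $|b_j|\le1-\epsilon/2$. By Assumption 2, $\psi_v\ne0$ for $v\ne0$. We may thus choose coordinates in which $\int\|\psi_v(e^{i\theta})\|^2d\mu=\|v\|^2$. Fix a unit vector $v$.

*Step 1: interpolation.* Let $\mathcal E$ be any set of $3d$ of the $m$th roots of unity. Among the $4d$ such roots that follow a given $e^{i\theta}$, choose $d$ outside $\mathcal E$, and interpolate $q_v$ at them.

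The nodes are within $8\pi d/m\le\pi\epsilon$ of $e^{i\theta}$, and nodes $j$ steps apart are at distance at least $4j/m$. The absolute values of the Lagrange weights at $e^{i\theta}$ therefore sum to at most
$$\sum_{j=1}^d\frac{(2\pi d)^{d-1}}{(j-1)!\,(d-j)!}\le C^d .$$
At each node $\omega$ we also have $|1-b_j\omega|\le(1+2\pi)|1-b_je^{i\theta}|$. So $\|\psi_v(e^{i\theta})\|$ is at most $C^d$ times the largest value of $\|\psi_v\|$ at the nodes.

A given root of unity serves as a node for a set of $\theta$ of $\mu$-measure at most $4d/m$. Squaring and integrating gives
$$\sum_{\omega^m=1,\ \omega\notin\mathcal E}\|\psi_v(\omega)\|^2\ge C^{-d}m.\tag{S4}$$

*Step 2: singular values.* Write $(v^{\mathrm T}W_t)_{t=1}^m=Tg$, where $g$ stacks $g_0,\dots,g_{m-1}$. Extending the innovations periodically into the past replaces $T$ by a block circulant matrix. Its singular values are $\|\psi_v(\omega)\|$ for $\omega^m=1$.

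The difference between the two matrices has rank at most $d$. Indeed, its columns are sums of shifted coefficient sequences of $\psi_v$, and all of these satisfy one linear recurrence of order $d$. By (S4) and the Eckart–Young theorem, the singular values $\sigma_1\ge\sigma_2\ge\cdots$ of $T$ satisfy
$$R^2:=\sum_{i>2d}\sigma_i^2\ge C^{-d}m .$$

*Step 3: small balls.* Group the indices by their residue modulo $2d$. In each class the $\sigma_i^2$ sum to at least $R^2/(2d)$. Independently of $g$, draw one index from each class with probability proportional to $\sigma_i^2$. Let $\Pi$ project onto the corresponding right singular vectors. Then
$$\|Tg\|^2\ge\frac{R^2}{2d}\,E_\Pi\|\Pi g\|^2 .$$
If $\|Tg\|\le\tau R$, then $\|\Pi g\|^2\le4d\tau^2$ with $\Pi$-probability at least $1/2$. Fubini's theorem and (F2) give $\mathrm{pr}(\|Tg\|\le\tau R)\le2(C\tau)^{2d}$. Consequently
$$\mathrm{pr}\big(\|v^{\mathrm T}W\|_m\le2\tau m^{1/2}\big)\le(C^d\tau)^{2d}\qquad(\tau>0).$$

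*Step 4: a net.* We have $E\|W_t\|^2\le d$. By Markov's inequality, with probability at least $1-\delta/4$, all unit $v$ satisfy $\|v^{\mathrm T}W\|_t^2\le8dt/\delta$ for both $t=m$ and $t=n$.

Take a net of the unit sphere of radius $\tau\{\delta/(8d)\}^{1/2}$. By Step 3, the probability that $\|v^{\mathrm T}W\|_m\le2\tau m^{1/2}$ at some net point is at most $\{3(8d/\delta)^{1/2}C^{2d}\tau\}^d$. This is at most $\delta/4$ when $\tau=c^d\delta^{3/2}$ and $c$ is small.

Outside these two exceptional events, every unit $v$ satisfies $\|v^{\mathrm T}W\|_m\ge\tau m^{1/2}$ and $\|v^{\mathrm T}W\|_n\le(8dn/\delta)^{1/2}$. The ratio of these bounds is at most $M_0$. ∎

### S4.2 Proof of the theorem

We repeatedly use that $|z|^{1/\epsilon}\ge2$ when $|z|\ge1+\epsilon$.

*Coverage.* Let $v^*A=\lambda v^*$ with $v\ne0$ and $|\lambda|\ge1+\epsilon$. Put $y_t=v^*X_t$ and
$$\xi_t=\sum_{j=t}^{n-1}\lambda^{t-1-j}v^*Hg_j .$$
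Then $y_t=\lambda^t\xi_0-\xi_t$ and $E|\xi_t|^2\le E|\xi_0|^2$, the latter being positive by Assumption 2. By Markov's inequality and (F2), with probability at least $1-\delta/(2d)$,
$$\|u_\lambda-y/\xi_0\|\le C(d/\delta)^{3/2}n^{1/2}.$$
The last $\lceil1/\epsilon\rceil$ coordinates of $u_\lambda$ show that $\|u_\lambda\|\ge\epsilon^{-1/2}|\lambda|^{n-1/\epsilon}$. For large $C_4$, therefore,
$$D(\lambda)\le C(d/\delta)^{3/2}(n\epsilon)^{1/2}|\lambda|^{1/\epsilon-n}\le|\lambda|^{n_0-n}.$$
A union bound over the roots gives coverage with probability at least $1-\delta/2$.

*Localization.* If $n\le2n_0$, then (3.1) is trivial. Otherwise $m\le n_0<n$, and we work on the event of Lemma S1.

Let $z\in\hat\Lambda$ and $u=(z^t)_{t\le n}$. Let $x\in\mathcal X$ be $Pu_z$ extended by zeros, and put $r=u-x$. Then
$$F(L)u=F(1/z)u,\qquad \|u\|_m=|z|^{m-n}\|u\|_n,\qquad \|r\|_n\le\{D(z)+|z|^{-n}\}\|u\|_n .$$
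By Lemma S1 and the contraction property,
$$|F(1/z)|\,\|u\|_n\le\|r\|_n+M_0\|x\|_m\le(1+M_0)\|r\|_n+M_0\|u\|_m\le5M_0|z|^{n_0-n}\|u\|_n.\tag{S5}$$

It remains to bound $|F(1/z)|$ below. Its $j$th factor is $(z-\lambda_j)/\{(1+\epsilon)a_jz-\lambda_j/a_j\}$. Put $w_j=|z-\lambda_j|+|z|-1$. Each of $\epsilon$, $a_j-1$ and $|z-\lambda_j|$ is at most $w_j$, so
$$|(1+\epsilon)a_jz-\lambda_j/a_j|\le|z|\{\epsilon+2(a_j-1)\}+|z-\lambda_j|+(a_j-1)\le6|z|w_j .$$
By (S5), the left side of (3.1) is at most $5(6|z|)^dM_0|z|^{n_0-n}$. For large $C_4$ we have $5(6|z|)^dM_0\le|z|^{n_0}$, which proves (3.1). ∎

## S5 Proof of Theorem 4

With standard normal innovations, the Kullback–Leibler divergence of the law under $A_0$ from that under $A_1$ is
$$\mathrm{KL}=\frac12\sum_{t=0}^{n-1}E_{A_0}\|(A_1-A_0)X_t\|^2 .$$

(i) Let $A_0=\operatorname{diag}(\lambda_1,\dots,\lambda_d)+4J$ and $A_1=A_0+4e_1a^{\mathrm T}$, with $a\in\mathbb R^d$ to be chosen. Put $w_j(\zeta)=4\zeta/(1-\lambda_j\zeta)$. Under $A_0$, the transfer function from the $j$th innovation coordinate to $4a^{\mathrm T}X_t$ is
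$$G_j(\zeta)=4\zeta\,a^{\mathrm T}(I-\zeta A_0)^{-1}e_j=\sum_{i\ge j}a_i\,w_j(\zeta)\cdots w_i(\zeta).$$
Set $G_{d+1}=0$. Then $G_j/w_j=a_j+G_{j+1}$, $G_{j+1}(0)=0$, and $|w_j|\ge2$ on the unit circle. With norms taken in $L^2(\mu)$, we get $a_j^2+\|G_{j+1}\|^2\le\|G_j\|^2/4$. Hence
$$\sum_j\|G_j\|^2\le\tfrac43\|G_1\|^2,\qquad \|a\|^2\le\tfrac13\|G_1\|^2,\qquad \mathrm{KL}\le\tfrac23\,n\|G_1\|^2 .$$

As $a$ varies, $G_1$ ranges over all functions $\zeta q(\zeta)/\prod_j(1-\lambda_j\zeta)$ with $q$ a real polynomial of degree less than $d$. This space has the classical Takenaka–Malmquist orthonormal basis
$$\varphi_i(\zeta)=\frac{(1-\lambda_i^2)^{1/2}\zeta}{1-\lambda_i\zeta}\prod_{j<i}\frac{\zeta-\lambda_j}{1-\lambda_j\zeta},$$
and $K=\sum_i\varphi_i(1/z)^2$. Choose $G_1=K^{-1}\sum_i\varphi_i(1/z)\varphi_i$. Then $\|G_1\|^2=1/K$ and $G_1(1/z)=1$. Since
$$\det(I-\zeta A_1)=\det(I-\zeta A_0)\{1-G_1(\zeta)\},$$
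$z$ is a root of $A_1$. Also $\|A_1\|\le5+4(3K)^{-1/2}$, and (F6) gives the bound on $n$.

If all $\lambda_j=r_0\ge0$ and $z=r_1>r_0$, then $|\varphi_i(\zeta)|<\varphi_i(1/r_1)$ for $|\zeta|<1/r_1$. So $|G_1|<1$ on that disc, and $\rho(A_1)=r_1$.

(ii) For $h>0$ let
$$A_0=r_0I+hJ,\qquad A_1=A_0+h\{(r_1-r_0)/h\}^d\,e_1e_d^{\mathrm T}.$$
The characteristic polynomial of $A_1$ is $(z-r_0)^d-(r_1-r_0)^d$, so $\rho(A_1)=r_1$. Since $\|A_0\|\le r_0+h$,
$$\mathrm{KL}\le\tfrac12(nh)^2\max(1,r_0+h)^{2n}\{(r_1-r_0)/h\}^{2d}.\tag{S6}$$
Take $h=2\Delta$. Both norms are then at most $r_0+h\le1+3\Delta\le7$, and
$$\mathrm{KL}\le\tfrac12e^{10n\Delta}\{(r_1-r_0)/(2\Delta)\}^{2d}.$$
By (F6), separation requires $\mathrm{KL}\ge\log2>1/2$, which gives the first bound.

For the second, let $A_i=r_ie_1e_1^{\mathrm T}$, and let $Q$ be the law of the data under $r_1^{-1}e_1e_1^{\mathrm T}$. The divergence of $Q$ from the law under either $A_i$ is at most
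$$\frac n2\,\frac{(r_1-r_1^{-1})^2}{1-r_1^{-2}}=\frac n2(r_1^2-1).$$
One of the two decisions of a separating test has $Q$-probability at least $1/2$. That decision has probability at most $\delta$ under one of the $A_i$. By the data processing inequality, the corresponding divergence is at least $\frac12\log(1/\delta)-\log2=\frac12\log\{1/(4\delta)\}$. ∎

## S6 Proof of Theorem 5

The lower bounds follow from Theorem 4. In parts (i) and (ii), take all $\lambda_j=r_0$ and $z=r_1$, with $r_1=1$ in part (i). The first term of (4.1) is then at least one, so the norms are at most $8$. We turn to the upper bounds.

*Part (i).* Apply Theorem 1 with $\ell=\lceil2d/(1-r_0)\rceil$.

*Part (iii).* Apply Theorem 3 with $\epsilon=r_1-1$, and reject if $\hat\Lambda$ is nonempty. If $\rho(A)\ge r_1$, coverage gives rejection. If $\rho(A)\le r_0$ and $|z|\ge r_1$, each factor in (3.1) is at least
$$\frac{|z|-r_0}{2(|z|-1)}\ge\frac{r_1-r_0}{2(r_1-1)}.$$
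Thus $\hat\Lambda$ is empty provided that
$$(n-2n_0)\log r_1>d\log\frac{2(r_1-1)}{r_1-r_0}.\tag{S7}$$
This holds for some $n$ of the stated order.

*Part (iv).* Use $N(r_0,r_1)\le\min\{N(r_0,1),N(1,r_1)\}$.

*Part (ii).* Put
$$\ell_0=\lceil2d/(1-r_0)\rceil,\qquad b=\lceil\ell_0/c_1\rceil,\qquad \ell=8b,$$
and compute $\hat\phi$ and $\hat B$ with this $\ell$. Reject if at least one of the following occurs:

(a) $\hat c_{16\ell_0}>1/2$;

(b) $\max_\theta\hat\phi(\theta)>\ell/4$;

(c) $|\hat B(sz)|\le\beta^{-d}/3$ for some $r_1\le|z|\le1$.

Theorems 1 and 2 will be applied with $\delta/2$ in place of $\delta$.

*Choice of $n$.* Let $y=d\log\beta$. Then
$$y\ge d(1-1/\beta)=\frac{d(1+r_0)(1-r_1)}{1-r_0r_1}\ge\frac{d(1-r_1)}{1-r_0}.$$
Consequently
$$\ell(1-sr_1)\lesssim1+y,\qquad K=\frac{e^{2y}-1}{1-r_1^2}\ge\frac d{1-r_0}\,\frac{e^{2y}}{1+2y},\qquad 1+y\lesssim\log(2K).$$
Let $n$ be a sufficiently large constant multiple of $K\log^5(2K)\log(K/\delta)$. Then Theorem 1 applies with $\ell_0$, and $\gamma\le ce^{-y}(1+y)^{-2}$ with $c$ as small as we wish. Since $\kappa$ is increasing, this ensures
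$$\gamma\le1/8,\qquad \kappa\{\gamma\ell(1-s|z|)\}\le\beta^{-d}/3\quad(r_1\le|z|\le1).\tag{S8}$$

*The null hypothesis.* Here $\Phi(A)\le\ell_0\le\ell/8$. On the events of Theorems 1 and 2, neither (a) nor (b) occurs.

For $|\lambda|\le|\zeta|\le1$ with $|\lambda|<1$, we have $|\zeta-\lambda|/|1-\bar\lambda\zeta|\ge(|\zeta|-|\lambda|)/(1-|\lambda||\zeta|)$. Hence, for $r_1\le|z|\le1$,
$$|B_{sA}(sz)|\ge\Big\{\frac{s(r_1-r_0)}{1-s^2r_0r_1}\Big\}^d\ge s^d\Big\{1+\frac1{\ell(1-r_0)}\Big\}^{-d}\beta^{-d}\ge\frac34\beta^{-d},$$
because $\ell(1-r_0)\ge16d$. By (S8), (c) does not occur either.

*The alternative.* There are three cases.

First, if $\rho(A)\ge1-1/b$, then Theorem 1(ii) gives (a).

Second, suppose that $\rho(A)<1-1/b$ and $\Phi(A)\le\ell$. Some root $z$ has $r_1\le|z|<1$, and $B_{sA}(sz)=0$. Theorem 2 and (S8) give (c).

Third, suppose that $\rho(A)<1-1/b$ and $\Phi(A)>\ell$. The real Schur decomposition gives a chain of real subspaces invariant under $A^{\mathrm T}$, with dimensions increasing by one or two. If the orthonormal columns of $V$ span such a subspace, then $V^{\mathrm T}X_t$ follows (2.1) with $A'=V^{\mathrm T}AV$ and $H'=V^{\mathrm T}H$, and both assumptions hold.

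Each step along the chain raises $\Phi$ by at most $4b=\ell/2$. So some $A'$ has $\ell/2<\Phi(A')\le\ell$. Its hat matrix satisfies $P'\preceq P$. As $T_\theta\succeq0$, the corresponding statistic satisfies $\hat\phi'\le\hat\phi$.

Every root has $|e^{i\theta}-\lambda|\ge1/b=16(1-s)$, so $\phi_{sA'}\ge(16/17)^2\phi_{A'}$. Theorem 2, applied to $V^{\mathrm T}X_t$, now gives
$$\max_\theta\hat\phi(\theta)\ge(16/17)^2\,\ell/2-\ell/8>\ell/4 .$$
Thus (b) occurs.

In every case the error probability is at most $\delta$. ∎
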